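\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hess}{Hess}

\title[Metastability in the spherical SK model]{Spectral analysis of the metastable spherical Sherrington--Kirkpatrick dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Langevin dynamics on a sphere of arbitrary dimension with an arbitrary quadratic potential. We show that the third eigenvalue of the generator is at least $1/4$, and we prove an Eyring--Kramers formula for the second one, with an explicit, dimension-free error bound. As a consequence we determine the relaxation time of the spherical Sherrington--Kirkpatrick model, prefactor included, at every inverse temperature $\beta>1$. Its logarithm, divided by $N^{1/3}$, converges in law to $(\beta-1)/2$ times the first gap of the Airy$_1$ point process, whereas relaxation is polynomial for $\beta\le1$. The formula also gives the tunneling time of the Berlin--Kac ferromagnet in dimension $d\ge3$ at every subcritical temperature. The proof rests on a single global quasimode, which is exactly harmonic in the whole transition region.
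\end{abstract}

\maketitle

\section{Introduction}

\noindent
The subject of this paper is the low-lying spectrum of the diffusion operator
\begin{equation}\label{L}
L=\Delta+\nabla U\cdot\nabla,\qquad U(x)=-\sum_{j=1}^n a_jx_j^2,\qquad 0=a_1\le a_2\le\dots\le a_n,
\end{equation}
on the unit sphere of $\R^n$, for large $n$. Every quadratic form on the sphere takes this shape after a rotation and the addition of a constant. The case we have most in mind is $n=N$ and $U(x)=\frac{\beta N}2\langle x,Mx\rangle$, with $M$ a GOE matrix. Then $L/N$ generates the Langevin dynamics of the spherical Sherrington--Kirkpatrick (SK) model \cite{KTJ}. For $\beta>1$ the Gibbs measure splits into two pure states, aligned with the two signs of the top eigenvector of $M$. We ask how long the dynamics takes to pass from one to the other.

The classical Eyring--Kramers formula \cite{BGK,HKN} does not answer this question. The temperature is fixed, so the Gibbs measure lives at macroscopic distance from the critical points of $U$. The Hessians at those points degenerate as $N\to\infty$. The barrier is subextensive, hence invisible to large deviation estimates at speed $N$.

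We follow the strategy that Di Ges\`u \cite{DG} developed for the discrete Witten Laplacian, building on \cite{DGLP}. One first separates the small eigenvalues from the rest of the spectrum. One then constructs a single global quasimode $\psi$ by integrating a truncated Gaussian along a reaction coordinate. An abstract inequality shows that the Rayleigh quotient of $\psi$ is sharp as soon as $\|L\psi\|^2$ is small compared with the Dirichlet form. We keep this scheme, but the harmonic approximation, on which its first two steps rely in \cite{DG}, has to be replaced.

\medskip
\noindent{\bf Brief description of the main results.}

\smallskip
\noindent
Theorem~\ref{T1} states that $-L$ has at most one eigenvalue in $(0,1/4)$, whatever $n$ and the $a_j$ are. It also identifies the spectral gap, up to polynomial factors, with $e^{-B}$ for an explicit free energy barrier $B$. The separation of the spectrum comes from the localization lemma of Lov\'asz and Simonovits \cite{LS}.

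Theorem~\ref{T2} is a non-asymptotic Eyring--Kramers formula with relative error $O((2+a_n)^3e^{-B})$. Here the linear reaction coordinate of \cite{DG} is replaced by the first sphero-conal coordinate, and the Gaussian by an explicit profile. The resulting quasimode solves $L\psi=0$ exactly, except where it is truncated. Theorem~\ref{T3} puts the formula in closed form.

For the spherical SK model, with $\nu_1>\nu_2>\dots$ the eigenvalues of $M$, we obtain at every $\beta>1$
\begin{equation}\label{SK}
\frac1{\trel}=\frac{2\beta}{\pi}\,(\nu_1-\nu_2)\,e^{-\frac{\beta N}2(\nu_1-\nu_2)}\prod_{j=3}^N\Big(\frac{\nu_1-\nu_j}{\nu_2-\nu_j}\Big)^{1/2}\,\big(1+o_{\Pb}(1)\big).
\end{equation}
The product is exponentially large in $N^{1/3}$ and turns $\beta$ into $\beta-1$ in the exponent. Both the exponent and the remaining prefactor have limit laws expressed through the Airy$_1$ point process, see Theorem~\ref{TSK}.

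\medskip
\noindent{\bf Connection to spin glass dynamics.}

\smallskip
\noindent
Barriers of order $N^{1/3}$ were predicted by Rodgers and Moore \cite{RM}, and the finite-$N$ relaxation of the spherical SK model is discussed at the physics level in \cite{BPCS}. The statics are well understood \cite{BL,LaS}. So is aging on time scales independent of $N$ \cite{CD,BDG}. Exponentially small spectral gaps have been proved for spherical spin glasses with barriers of order $N$ \cite{BJ,GJ}, which excludes the present model. To our recollection, Gheissari, Grant and coauthors have also found the exponential rate, without prefactor, for Wigner matrices with a strong rank-one spike, where the barrier is again extensive. For Ising spins, recent work treats the high-temperature and critical cases and gives bounds at low temperature \cite{OAI,Sel}. Eyring--Kramers formulas in large or infinite dimension are proved in \cite{DGLP,BrDG} in the limit of small noise.

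We are not aware of an earlier rigorous determination of the low-temperature relaxation time of the spherical SK model, even of the order of its logarithm. Our results concern this model and its quadratic relatives only. The polynomial bound that we give for $\beta\le1$ is not meant to be optimal.

\medskip
\noindent{\bf Plan of the paper.} Section~\ref{S2} contains the setting and the statements. Section~\ref{S3} prepares three tools: localization, the reaction coordinate, and Laplace asymptotics on spheres of large dimension. Section~\ref{S4} treats the rough spectral bounds and Section~\ref{S5} the Eyring--Kramers formula. The consequences for the diffusion and for the two spin systems are derived in Section~\ref{S6}.

\section{Precise setting and main results}\label{S2}

\noindent
The letters $c,C$ denote positive constants which may change from line to line. In Sections~\ref{S4}, \ref{S5} and \ref{S61} they are universal, and so are the constants implicit in $O(\cdot)$.

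\subsection{Definition and basic properties of $L$}

Let $n\ge3$ and let $S$ be the unit sphere of $\R^n$, with surface measure $dx$, hemispheres $S_\pm=\{\pm x_1>0\}$ and equator $S_0=\{x_1=0\}$. We work in $L^2(\mu)$, where
\[
\mu(dx)=Z^{-1}e^{U(x)}dx,\qquad Z=\int_Se^U\,dx .
\]
The operator $-L$ is selfadjoint, with quadratic form $\cE(f)=\int|\nabla f|^2d\mu$. It is unitarily equivalent to the Witten Laplacian $-\Delta+\frac14|\nabla U|^2+\frac12\Delta U$. Its eigenvalues, repeated according to multiplicity, are $0=\lambda_1<\lambda_2\le\lambda_3\le\dots$. The coordinate functions have mean zero and satisfy $\sum_j\cE(x_j)=n-1$ and $\sum_j\|x_j\|^2=1$. Hence
\begin{equation}\label{triv}
\lambda_2\le n-1 .
\end{equation}

For $a_2>0$ we introduce the function
\[
\Phi(s)=s+\frac12\sum_{j\ge2}\log\Big(1-\frac s{a_j}\Big),\qquad 0\le s<a_2,
\]
and the numbers
\[
B=\max\Phi,\qquad q=\Phi'(0)=1-\frac12\sum_{j\ge2}\frac1{a_j}.
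\]
If $a_2=0$ we put $B=0$. In both cases we set
\[
A=2+a_n,\qquad \ve=A^3e^{-B}.
\]
The function $\Phi$ is strictly concave, with $\Phi(0)=0$ and $\Phi'\le q<1$. Thus $B>0$ exactly when $q>0$. In that case the maximum is attained at a single point $s_*$, and $\Phi'(s_*)=0$ gives
\begin{equation}\label{sstar}
B\le qs_*\le s_*\le a_2-\tfrac12 .
\end{equation}
One should think of $q$ as the mass that condenses on the first coordinate, and of $B$ as the free energy barrier between $S_+$ and $S_-$.

\subsection{Assumptions and main results}

The first theorem needs no assumption.

\begin{theorem}\label{T1}
There are universal constants $c,C>0$ such that every operator \eqref{L} satisfies
\begin{itemize}
\item[(i)] $\lambda_3\ge\frac14$,
\item[(ii)] $c\,(1+a_2)^{-1/2}e^{-B}\le\lambda_2\le C\,nA^3e^{-B}$.
\end{itemize}
\end{theorem}

For the sharp formula we ask that the barrier dominates a logarithm.

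\medskip
\noindent{\bf (H1)} {\it $\ve\le\ve_0$, where $\ve_0\in(0,1)$ is a sufficiently small universal constant.}

\medskip
\noindent
Since $A^3\ge8$, this forces $B\ge2$, and in particular $q>0$. We may therefore define
\begin{equation}\label{IJ}
I=\int_0^{\sqrt{s_*}}e^{-\Phi(\eta^2)}\,d\eta,\qquad
J=\frac1Z\int_{S_0}\Big(\sum_{j\ge2}\frac{x_j^2}{a_j}\Big)^{-1/2}e^{U(x)}\,dx,
\end{equation}
where the second integral is taken with respect to the surface measure of $S_0$.

\begin{theorem}\label{T2}
Assume {\rm(H1)}. Then, with a universal constant $C$,
\[
\lambda_2=\frac{2J}{I}\,(1+\mathcal R),\qquad |\mathcal R|\le C\ve .
\]
\end{theorem}

The two integrals can be evaluated when the measure restricted to the equator also condenses. We consider a sequence of operators \eqref{L}, along which both $n$ and the $a_j$ may vary.

\medskip
\noindent{\bf (H2)} {\it For a fixed $m\ge1$ we have $n\ge m+3$ and $0<a:=a_2=\dots=a_{m+1}<a_{m+2}$. Moreover the quantities
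\[
\bar q=1-\frac12\sum_{j>m+1}\frac1{a_j-a},\qquad \varsigma^2=\frac m{a^2}+\sum_{j>m+1}\frac1{(a_j-a)^2}
\]
satisfy $\kappa:=\bar q/(\varsigma\log A)\to+\infty$.}

\begin{theorem}\label{T3}
Assume {\rm(H2)}. Then $\ve\to0$ and
\[
\lambda_2=\frac{4\,a^{(m+1)/2}\,q^{1/2}\,\bar q^{\,m/2-1}}{\sqrt\pi\,\Gamma(m/2)}\;e^{-a}\prod_{j>m+1}\Big(1-\frac a{a_j}\Big)^{-1/2}\big(1+o(1)\big).
\]
\end{theorem}

\begin{remark}
If $n$ is fixed and the $a_j$ are multiplied by a large parameter, then $q,\bar q\to1$. For $m=1$ one recovers the classical Eyring--Kramers formula for the wells $\pm e_1$ and the saddles $\pm e_2$. The powers of $q$ and $\bar q$ account for working at fixed temperature.
\end{remark}

\subsection{Results on the diffusion and on two spherical spin systems}

Let $P_t$ be the transition kernel of the diffusion generated by $L$, and let $\tau$ be its hitting time of $S_0$. We write $\tilde\mu(dy)=\sgn(y_1)\mu(dy)$ and $\|\varrho\|_{\rm TV}=\frac12|\varrho|(S)$.

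\begin{corollary}\label{Cdyn}
Assume {\rm(H1)}. There is a function $\psi:S\to[-1,1]$, with $\psi(\pm e_1)=\pm1$ and $\int|\psi|d\mu=1+O(\ve)$, such that for all $x\in S$ and $t\ge CA$
\begin{gather*}
\big\|P_t(x,\cdot)-\mu-e^{-\lambda_2t}\psi(x)\tilde\mu\big\|_{\rm TV}\le C\ve\,e^{-\lambda_2t},\\
\Pb_x(\tau>t)=\big(|\psi(x)|+O(\ve)\big)e^{-\lambda_2t}.
\end{gather*}
Moreover $\E_x\tau=(|\psi(x)|+O(\ve))/\lambda_2$. As $\ve\to0$, the worst-case mixing time at a fixed precision $\delta\in(0,\frac12)$ is $(1+o(1))\lambda_2^{-1}\log\frac1{2\delta}$.
\end{corollary}

A spherical spin system is a Gibbs measure proportional to $e^{\beta H(\sigma)}$ on $\{\sigma\in\R^N:|\sigma|^2=N\}$. Its Langevin dynamics has generator $\Delta+\beta\nabla H\cdot\nabla$, and $\trel$ denotes the inverse spectral gap. If $H$ is quadratic, the substitution $\sigma=\sqrt Nx$ leads to \eqref{L} with $n=N$, and $\trel=N/\lambda_2$.

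In the spherical SK model $H(\sigma)=\frac12\langle\sigma,M\sigma\rangle$. The matrix $M$ is symmetric, with independent centered Gaussian entries of variance $(1+\delta_{ij})/N$ for $i\le j$. Put $\chi_j^N=N^{2/3}(\nu_j-2)$. For every $k$ the vector $(\chi^N_1,\dots,\chi^N_k)$ converges in law to the first $k$ points of the Airy$_1$ process. These points satisfy $\chi_1>\chi_2>\dots$ and $\chi_j\to-\infty$ almost surely \cite{RRV}.

\begin{theorem}\label{TSK}
Consider the spherical SK model with a bounded sequence $\beta=\beta_N\ge0$.
\begin{itemize}
\item[(i)] If $\beta\le1$, then $\trel=O_{\Pb}(N^{7/6})$.
\item[(ii)] If $(\beta-1)N^{1/3}/\log N\to+\infty$, then $\ve\to0$ in probability and \eqref{SK} holds.
\item[(iii)] If $\beta>1$ is fixed, then jointly in law
\[
\frac{\log\trel}{N^{1/3}}\Longrightarrow\frac{\beta-1}2(\chi_1-\chi_2),\qquad
\frac{\trel}{N^{2/3}\,e^{\frac{\beta-1}2N(\nu_1-\nu_2)}}\Longrightarrow\frac{\pi\,e^{-W/2}}{2\beta(\chi_1-\chi_2)} .
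\]
Here $W$ is the limit in probability, as $T\to\infty$, of
\begin{equation}\label{WT}
W_T(\chi)=\sum_{j\ge1}\Big[\mathbf 1_{j\ge3}\log\frac{\chi_1-\chi_j}{\chi_2-\chi_j}+\frac{(\chi_1-\chi_2)\chi_j}{T^2+\chi_j^2}\Big]-(\chi_1-\chi_2)\sqrt{T/2}.
\end{equation}
\end{itemize}
\end{theorem}

By Corollary~\ref{Cdyn}, in case (ii) the mixing time is asymptotic to $\trel\log\frac1{2\delta}$. The time needed to reach the equator from a ground state is asymptotically exponential with mean $\trel$.

In the Berlin--Kac model \cite{BK} the spins are indexed by $(\mathbb Z/\ell\mathbb Z)^d$, so that $N=\ell^d$, and $H(\sigma)=-\frac12\sum(\sigma_u-\sigma_v)^2$, the sum being over edges. Let
\[
\omega(p)=2\sum_{i=1}^d(1-\cos2\pi p_i),\qquad \omega_k=\omega(k/\ell),\qquad \beta_c=\int_{[0,1]^d}\frac{dp}{\omega(p)},
\]
where $k\in(\mathbb Z/\ell\mathbb Z)^d$, and let $\omega_*=2(1-\cos(2\pi/\ell))$.

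\begin{corollary}\label{CBK}
Let $d\ge3$ and $\beta>\beta_c$, and put $a=\beta N\omega_*/2$. As $\ell\to\infty$,
\[
\frac1{\trel}=\frac{4\,a^{d+1/2}(1-\beta_c/\beta)^{d-1/2}}{\sqrt\pi\,(d-1)!\,N}\;e^{-a}\prod_{k:\,\omega_k>\omega_*}\Big(1-\frac{\omega_*}{\omega_k}\Big)^{-1/2}\big(1+o(1)\big).
\]
In particular $\log\trel=\big(2\pi^2(\beta-\beta_c)+o(1)\big)\ell^{d-2}$.
\end{corollary}

\section{General tools for a dimension-free analysis on the sphere}\label{S3}

\subsection{Localization to one dimension}

The reduction of Poincar\'e inequalities to segments goes back to Payne and Weinberger \cite{PW}. We use it in the following form \cite{LS}, see also \cite{KLS}.

\begin{lemma}[Lov\'asz--Simonovits]\label{LSl}
Let $g_1,g_2$ be continuous, compactly supported functions on $\R^k$ with positive integrals. Then there are points $p,p'\in\R^k$ and an affine function $\alpha:[0,1]\to[0,\infty)$ such that
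\[
\int_0^1\alpha(t)^{k-1}g_i\big((1-t)p+tp'\big)\,dt>0,\qquad i=1,2 .
\]
\end{lemma}

The one-dimensional measures that we shall meet are unimodal, though not log-concave.

\begin{lemma}\label{uni}
Let $\varrho\ge0$ be a bounded function on $[0,\pi]$ whose upper level sets are intervals. Then every $g\in C^1([0,\pi])$ satisfies
\[
\inf_{c\in\R}\int_0^\pi(g-c)^2\varrho\le4\int_0^\pi(g')^2\varrho .
\]
\end{lemma}

\begin{proof}
The nonempty sets $\{\varrho>t\}$ are nested intervals, so their closures share a point $\phi_0$. Each of them is split by $\phi_0$ into two intervals of length at most $\pi$. On such an interval the lowest Dirichlet--Neumann eigenvalue is at least $1/4$. Hence $\int_{\{\varrho>t\}}(g-g(\phi_0))^2\le4\int_{\{\varrho>t\}}(g')^2$. It remains to integrate over $t>0$.
\end{proof}

\subsection{The reaction coordinate}\label{S32}

Assume $a_2>0$. For $x'=(x_2,\dots,x_n)$ and $|\eta|<\sqrt{a_2}$ put
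\[
h(x',\eta)=\eta\Big(\sum_{j\ge2}\frac{x_j^2}{a_j-\eta^2}\Big)^{1/2},\qquad V(\eta)=\Phi(\eta^2).
\]
If $x'\ne0$, then $h$ is odd in $\eta$ and $\partial_\eta h>0$. Let $\Omega$ be the set of $x\in\R^n$ with $x'\neq0$ for which the equation $x_1=h(x',\eta)$ has a solution, and call this solution $\xi(x)$. Then $\Omega$ is an open cone containing $\{x_2\ne0\}$, so $\mu(\Omega\cap S)=1$. The function $\xi$ is smooth, homogeneous of degree zero and odd in $x_1$, and its zero set on $S$ is $S_0$.

For $r<\sqrt{a_2}$ the set $\{x\in S:|\xi|\le r\}$ is compact. Its complement in $S$ consists of the two disjoint open sets $\{\pm x_1>h(x',r)\}$. Thus, if $G$ is constant near each endpoint of $(-\sqrt{a_2},\sqrt{a_2})$, then $G(\xi)$ extends to a function on $S$ with the same regularity as $G$. We always use this extension.

The level sets of $\xi$ lie on confocal quadratic cones. This family is classical, and it separates Neumann's problem of a particle on the sphere in a quadratic potential \cite{Mo}. What we need is that its isothermal property persists for the weighted Laplacian $L$.

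\begin{proposition}\label{Pxi}
On $\Omega\cap S$ we have
\begin{equation}\label{grad}
a_2-\xi^2\le|\nabla\xi|^2\le A
\end{equation}
and, for $G$ twice differentiable,
\begin{equation}\label{LG}
L[G(\xi)]=|\nabla\xi|^2\,e^{-V(\xi)}\,(e^VG')'(\xi).
\end{equation}
Moreover, with $J$ given by \eqref{IJ}, every measurable $g\ge0$ satisfies
\begin{equation}\label{coarea}
\int_{\Omega\cap S}g(\xi)\,|\nabla\xi|^2\,d\mu=J\int_{-\sqrt{a_2}}^{\sqrt{a_2}}g(\eta)\,e^{V(\eta)}\,d\eta .
\end{equation}
\end{proposition}

\begin{proof}
By homogeneity, the spherical gradient and Laplacian of $\xi$ coincide with the Euclidean ones. By continuity we may compute at points with $x_1\ne0$. Put $s=\xi^2$, $d_i=a_i-s$ and $K=\sum_{i=1}^nx_i^2/d_i^2$. The definition of $\xi$ reads $\sum_{i=1}^nx_i^2/d_i=0$. Differentiating it gives
\begin{equation}\label{ds}
2x_i/d_i+K\,\partial_is=0,\qquad\text{hence}\qquad|\nabla s|^2=4/K .
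\end{equation}
We differentiate the first identity with respect to $x_i$ and sum over $i$:
\[
2\sum_i\frac1{d_i}+4\sum_i\frac{x_i\,\partial_is}{d_i^2}+2|\nabla s|^2\sum_i\frac{x_i^2}{d_i^3}+K\Delta s=0 .
\]
By \eqref{ds} the two middle terms cancel. Since $a_i=d_i+s$, we also have $\nabla U\cdot\nabla s=\frac4K\sum_ia_ix_i^2/d_i=\frac4K$ on $S$. Therefore
\[
Ls=\frac4K\Big(1-\frac12\sum_{i=1}^n\frac1{d_i}\Big)=|\nabla s|^2\Big(\Phi'(s)+\frac1{2s}\Big).
\]
Inserting $s=\xi^2$ yields $L\xi=V'(\xi)|\nabla\xi|^2$, which is equivalent to \eqref{LG}.

Next, let $w_j=a_jx_j^2/d_j^2$ for $j\ge2$. From $x_1^2=s\sum_{j\ge2}x_j^2/d_j$ we get
\[
|\nabla\xi|^{-2}=sK=\sum_{j\ge2}w_j,\qquad 1=|x|^2=\sum_{j\ge2}w_jd_j .
\]
So $|\nabla\xi|^2$ is a weighted average of $d_2,\dots,d_n$, which proves \eqref{grad}. On $S_0$ we find $|\nabla\xi|=(\sum_{j\ge2}x_j^2/a_j)^{-1/2}$.

By the coarea formula, the left side of \eqref{coarea} equals $\int g\,\jmath\,d\eta$, where $\jmath(\eta)=Z^{-1}\int_{\{\xi=\eta\}}|\nabla\xi|e^U$ is continuous and $\jmath(0)=J$. If $G'$ is smooth and compactly supported, \eqref{LG} gives
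\[
0=\int L[G(\xi)]\,d\mu=\int(e^VG')'\,e^{-V}\jmath\,d\eta .
\]
Hence $e^{-V}\jmath$ is constant, and \eqref{coarea} follows.
\end{proof}

\subsection{Laplace asymptotics in large dimension}

We write $t_+^p=t^p\mathbf 1_{t>0}$ and let $g_1,g_2,\dots$ be independent standard Gaussian variables.

\begin{lemma}\label{chi}
Let $k\ge2$ and $R=\sum_{j=1}^kg_j^2/(2c_j)$, with $0<c_j\le A$ and $\sum_jc_j^{-2}\le\varsigma^2$. Then
\[
\Pb\big(|R-\E R|>t\varsigma\big)\le3e^{-t/2}\quad\text{for all }t>0,\qquad \E(1-R)_+^{-3/4}\le4A .
\]
\end{lemma}

\begin{proof}
For $|u|\le c_j/2$ we have $\E e^{u(g_j^2-1)/(2c_j)}\le e^{u^2/(2c_j^2)}$. The choice $u=\pm1/(2\varsigma)$ gives the first bound. The sum of the first two terms of $R$ has a density bounded by $\sqrt{c_1c_2}\le A$. So does $R$, and the second bound follows.
\end{proof}

\begin{proposition}\label{PLap}
Assume {\rm(H2)}. Then $\ve\to0$, and
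\[
I=\frac12\sqrt{\frac\pi q}\,(1+o(1)),\qquad
J=\frac{a^{(m+1)/2}\,\bar q^{\,m/2-1}}{\Gamma(m/2)}\,e^{-a}\prod_{j>m+1}\Big(1-\frac a{a_j}\Big)^{-1/2}(1+o(1)).
\]
\end{proposition}

\begin{proof}
We have $1/A\le1/a\le\varsigma=o(\bar q)$ and $q\ge\bar q-m/(2a)=\bar q(1+o(1))$. In particular $a\ge1$ and $1/A\le q,\bar q\le1$ eventually. The inequality $\log(1-s/a_j)\ge-s/(a_j-a)$, valid for $s\le a<a_j$, gives
\[
B\ge\Phi(a/2)\ge\tfrac12\bar qa-\tfrac m2\log2\ge\tfrac12\kappa\log A-\tfrac m2\log2 .
\]
Thus $\ve\to0$.

\smallskip
{\it 1) The integral $I$.} On $[0,a/2]$ we have $|\Phi''|\le2\varsigma^2$. Hence $\Phi(v^2/q)\to v^2$ for each fixed $v$. The function $\Phi'$ is concave, equals $q$ at $0$ and vanishes at $s_*$. So $\Phi'(s)\ge q(1-s/s_*)$, and $\Phi(s)\ge qs/2$ on $[0,s_*]$. Finally $qs_*\ge B\to\infty$. The substitution $\eta=v/\sqrt q$ and dominated convergence give the claim on $I$.

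\smallskip
{\it 2) Gaussian representations of $Z$ and $J$.} Put
\[
R=\sum_{j\ge2}\frac{g_j^2}{2a_j},\qquad R'=\sum_{j>m+1}\frac{g_j^2}{2(a_j-a)},\qquad R''=\sum_{j>m+1}\frac{g_j^2}{2a_j}.
\]
Parametrizing each hemisphere by $x'$ gives
\[
Z=2\prod_{j\ge2}\Big(\frac\pi{a_j}\Big)^{1/2}\,\E(1-R)_+^{-1/2}.
\]
On $S_0$ write $x'=(\sqrt{1-|y|^2}\,\vartheta,y)$, where $y=(x_j)_{j>m+1}$ and $\vartheta$ lies in the unit sphere of $\R^m$. That sphere has measure $2\pi^{m/2}/\Gamma(m/2)$. In these coordinates the surface measure is $(1-|y|^2)^{m/2-1}d\vartheta\,dy$, and
\[
U=-a-\sum_{j>m+1}(a_j-a)x_j^2,\qquad a\sum_{j\ge2}\frac{x_j^2}{a_j}=1-\sum_{j>m+1}\Big(1-\frac a{a_j}\Big)x_j^2 .
\]
It follows that
\[
ZJ=\frac{2\pi^{m/2}}{\Gamma(m/2)}\sqrt a\,e^{-a}\prod_{j>m+1}\Big(\frac\pi{a_j-a}\Big)^{1/2}\,\E\Big[(1-R')_+^{m/2-1}(1-R'')_+^{-1/2}\Big].
\]
It also follows that $1-R''\ge a/A\ge1/A$ on $\{R'<1\}$.

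\smallskip
{\it 3) Concentration.} The means of $1-R$, $1-R'$ and $1-R''$ are $q$, $\bar q$ and $q+m/(2a)$. By Lemma~\ref{chi}, all three variables lie within $\bar q/\sqrt\kappa$ of their means, outside an event of probability at most $9A^{-\sqrt\kappa/2}$. By H\"older's inequality and Lemma~\ref{chi}, this exceptional event contributes at most $CA^{2-\sqrt\kappa/6}$ to either expectation in Step 2. This is negligible compared with any fixed power of $A$. The two expectations are therefore asymptotic to $q^{-1/2}$ and $\bar q^{\,m/2-1}q^{-1/2}$. Dividing $ZJ$ by $Z$ gives the claim on $J$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S4}

\noindent
The separation of the spectrum reflects the absence of any bottleneck inside a hemisphere.

\begin{proposition}\label{Phemi}
For every $f\in C^1(S)$,
\[
\inf_{c\in\R}\int_{S_+}(f-c)^2d\mu\le4\int_{S_+}|\nabla f|^2d\mu ,
\]
and the same holds on $S_-$.
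\end{proposition}

\begin{proof}
We parametrize $S_+$ by $u=x'$ in the open unit ball $D$ of $\R^{n-1}$. Then $\mu$ has density proportional to $e^U(1-|u|^2)^{-1/2}$, and $U$ is a concave function of $u$. Denote by $F$ and $Q$ the functions $f$ and $|\nabla f|^2$, expressed in the variable $u$.

Let $\zeta$ be a continuous log-concave function with compact support in $D$, and put $w=\zeta e^U(1-|u|^2)^{-1/2}$. The functions $\zeta=\min\{1,(k(1-|u|)-1)_+\}$ are of this kind and increase to $1$ as $k\to\infty$. So it suffices to show that $\int F^2w\le4\int Qw$ whenever $\int Fw=0$.

\smallskip
{\it 1) The inequality on a segment.} Let $p,p',\alpha$ be as in Lemma~\ref{LSl} with $k=n-1$. Let $\nu$ be the image of the measure $\alpha(t)^{n-2}w((1-t)p+tp')\,dt$ under $t\mapsto(1-t)p+tp'$, and assume $\nu\neq0$. We claim that
\begin{equation}\label{needle}
\nu(F^2)-\nu(F)^2/\nu(1)\le4\nu(Q).
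\end{equation}
This is clear if $p=p'$. Otherwise write the line through $p$ and $p'$ as $u_0+sv$, with $|v|=1$ and $u_0\perp v$. It meets $D$ in a chord, which we parametrize by $s=r\cos\phi$, where $r=\sqrt{1-|u_0|^2}$ and $0<\phi<\pi$.

Along the chord, $(1-|u|^2)^{-1/2}|ds|=d\phi$. The density of $\nu$ with respect to $d\phi$ is thus a log-concave function of $\cos\phi$, so its upper level sets are intervals. The chord lifts to the curve $\phi\mapsto(r\sin\phi,\,u_0+r\cos\phi\,v)$ on $S_+$, which has speed $r\le1$. Hence $|dF/d\phi|^2\le Q$, and \eqref{needle} follows from Lemma~\ref{uni}.

\smallskip
{\it 2) Conclusion.} Suppose that $\int Fw=0$ and $\int(F^2-4Q)w>0$. Choose $\delta>0$ with $\delta\|F\|_\infty<1$, and apply Lemma~\ref{LSl} to the two functions $(\delta(F^2-4Q)\pm F)w$. We obtain a measure $\nu$ as in Step 1 such that $E:=\nu(F^2-4Q)$ satisfies $|\nu(F)|<\delta E$. In particular $0<E\le\|F\|_\infty^2\nu(1)$. Then \eqref{needle} gives
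\[
E\le\frac{\nu(F)^2}{\nu(1)}<\frac{\delta^2E^2}{\nu(1)}\le\delta^2\|F\|_\infty^2E<E,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}\,(i)]
If $f$ is orthogonal to $\mathbf 1_{S_+}$ and $\mathbf 1_{S_-}$, then $\|f\|^2\le4\cE(f)$ by Proposition~\ref{Phemi}. The max-min principle gives $\lambda_3\ge1/4$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T1}\,(ii)]
We may assume $a_2>0$. Indeed, if $a_2=0$ we add a small $\delta>0$ to $a_2,\dots,a_n$, which leaves $B=0$, and use the continuity of $\lambda_2$ in $\delta$. We may also assume $\lambda_2<1/4$.

Let $\varphi$ be an eigenfunction for $\lambda_2$. Its even part with respect to $x_1$ solves the same equation and has mean zero on each hemisphere. It vanishes by Proposition~\ref{Phemi}, so $\varphi$ is odd. The function $\sgn(x_1)|\varphi|$ is also odd and has the same Rayleigh quotient. We may therefore take $\varphi=\sgn(x_1)|\varphi|$.

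For $r<\sqrt{a_2}$ let $G_r$ be the odd $C^{1,1}$ function with
\[
G_r'(\eta)=e^{-V(\eta)}\int_{|\eta|}^r\frac{e^{V(\zeta)}}{a_2-\zeta^2}\,d\zeta\quad\text{for }|\eta|\le r,\qquad G_r'(\eta)=0\quad\text{otherwise}.
\]
By \eqref{LG} and \eqref{grad}, $-\sgn(x_1)L[G_r(\xi)]\ge\mathbf 1_{|\xi|<r}$ almost everywhere. Hence
\[
\lambda_2\|G_r\|_\infty\int|\varphi|\,d\mu\ge\langle\varphi,-L[G_r(\xi)]\rangle\ge\int_{|\xi|<r}|\varphi|\,d\mu .
\]
Letting $r\uparrow\sqrt{a_2}$, we get $1/\lambda_2\le\sup_r\|G_r\|_\infty$.

To bound the right side, put $\Phi_1(s)=\Phi(s)-\frac12\log(1-s/a_2)$ and $B_1=\sup_{[0,a_2)}\Phi_1$. The function $\Phi_1$ is concave and $\Phi_1(0)=0$. So $\Phi_1(s')-\Phi_1(s)\le B_1$ for $s\le s'$, and
\[
\|G_r\|_\infty\le e^{B_1}\iint_{0<\eta<\zeta<\sqrt{a_2}}\frac{d\eta\,d\zeta}{\sqrt{a_2-\eta^2}\sqrt{a_2-\zeta^2}}=\frac{\pi^2}8e^{B_1}.
\]
Since $\Phi_1'\le1$, we have $\Phi_1(s)\le1$ for $s\le1$. For $1<s<a_2$ we have $\Phi_1(s)\le\Phi_1(s-1)+1\le B+\frac12\log a_2+1$. Thus $e^{B_1}\le e\,(1+a_2)^{1/2}e^B$, which is the desired bound.
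\end{proof}

The upper bound in (ii) is a by-product of the next section and is proved at its end.

\section{Proof of Theorems~\ref{T2} and \ref{T3}}\label{S5}

\subsection{General strategy}

A test function orthogonal to the constants gives an upper bound for $\lambda_2$. The same function gives a lower bound through the following estimate. It plays the role of \cite[Proposition 5.1]{DG}, and we state it in the classical form due to Temple \cite{Te}.

\begin{proposition}\label{PT}
If $\psi\in C^2(S)$ and $\int\psi\,d\mu=0$, then
\[
\cE(\psi)-4\|L\psi\|^2\le\lambda_2\|\psi\|^2\le\cE(\psi).
\]
\end{proposition}

\begin{proof}
The second inequality is the variational principle. By Theorem~\ref{T1}\,(i), $(\lambda_k-\lambda_2)(\lambda_k-\frac14)\ge0$ for all $k\ge2$. Expanding $\psi$ in eigenfunctions gives
\[
\|L\psi\|^2-(\lambda_2+\tfrac14)\cE(\psi)+\tfrac14\lambda_2\|\psi\|^2\ge0 .
\]
The first inequality follows because $\lambda_2\cE(\psi)\ge0$.
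\end{proof}

It remains to find a function $\psi$ with $\|L\psi\|^2\ll\cE(\psi)$ and to compute $\cE(\psi)$ and $\|\psi\|$. We assume (H1) and write $\Lambda=2J/I$.

\subsection{Definition of the quasimode $\psi$}

Let $b=\sqrt{s_*}$ and $b'=\sqrt{s_*-1}$. Since $s_*\ge B\ge2$ and $0\le\Phi'\le1$ on $[0,s_*]$, we have
\begin{equation}\label{bb}
1\le b'<b\le\sqrt A,\qquad\frac1{2b}\le b-b'\le\frac1b,\qquad B-1\le V\le B\ \text{ on }[b',b].
\end{equation}
Moreover $V$ is increasing on $[0,b]$. Choose a smooth even function $\theta$ with values in $[0,1]$, equal to $1$ on $[-b',b']$ and to $0$ outside $(-b,b)$, such that $|\theta'|\le4b$. Define
\[
I_\theta=\int_0^b\theta e^{-V},\qquad G(\eta)=\frac1{I_\theta}\int_0^\eta\theta e^{-V},\qquad\psi=G(\xi).
\]
By Subsection~\ref{S32}, $\psi$ is smooth on $S$, takes values in $[-1,1]$, and equals $\sgn x_1$ outside $\{|\xi|<b\}$. It is odd in $x_1$, so its mean is zero. Since $V(\eta)\le\eta^2$ and $b'\ge1$, and by \eqref{bb},
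\begin{equation}\label{Ith}
\frac12\le\int_0^b\theta^2e^{-V}\le I_\theta\le I\le\int_0^b\theta^2e^{-V}+e^{1-B}\le2I_\theta .
\end{equation}

\subsection{Quasimode estimates}

\begin{proposition}\label{PQ}
Assume {\rm(H1)}. Then
\begin{itemize}
\item[(i)] $\Lambda\le CA^{3/2}e^{-B}$,
\item[(ii)] $\int(1-|\psi|)\,d\mu\le C\ve$, and hence $\|\psi\|^2=1+O(\ve)$,
\item[(iii)] $\cE(\psi)=\Lambda\,(1+O(e^{-B}))$,
\item[(iv)] $\|L\psi\|^2\le C\ve\Lambda$ and $\|L\psi\|_\infty\le CA^{3/2}e^{-B}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{grad}, \eqref{coarea} and \eqref{bb},
\[
A\ge\int_{b'<|\xi|<b}|\nabla\xi|^2d\mu=2J\int_{b'}^be^V\ge\frac{Je^{B-1}}b .
\]
The claim follows from $I\ge\frac12$ and $b\le\sqrt A$.

(ii) For $0\le\eta\le b$, the monotonicity of $V$ gives $1-G(\eta)\le be^{-V(\eta)}/I_\theta$. On $\{|\xi|<b\}$ we have $|\nabla\xi|^2\ge\frac12$, by \eqref{grad} and \eqref{sstar}. Therefore
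\[
\int(1-|\psi|)\,d\mu\le4J\int_0^b(1-G)\,e^V\le\frac{4Jb^2}{I_\theta}\le4A\Lambda\le C\ve .
\]

(iii) By \eqref{coarea}, $\cE(\psi)=2JI_\theta^{-2}\int_0^b\theta^2e^{-V}$. Now use \eqref{Ith}.

(iv) By \eqref{LG},
\[
L\psi=I_\theta^{-1}\,|\nabla\xi|^2\,\theta'(\xi)\,e^{-V(\xi)} .
\]
This vanishes unless $b'\le|\xi|\le b$. The uniform bound follows from \eqref{grad}, \eqref{bb} and \eqref{Ith}. Using \eqref{coarea} once more,
\[
\|L\psi\|^2\le\frac{2AJ}{I_\theta^2}\int_{b'}^b(\theta')^2e^{-V}\le\frac{32\,AJ\,b\,e^{1-B}}{I_\theta^2}\le CA^{3/2}e^{-B}\Lambda .\qedhere
\]
\end{proof}

\subsection{End of the proofs}

Inserting Proposition~\ref{PQ}\,(ii)--(iv) into Proposition~\ref{PT} gives $\lambda_2=\Lambda(1+O(\ve))$, provided $\ve_0$ is small enough. This is Theorem~\ref{T2}. Combined with Proposition~\ref{PLap}, it yields Theorem~\ref{T3}.

Under (H1) we have also shown that
\begin{equation}\label{up}
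\lambda_2\le CA^{3/2}e^{-B}.
\end{equation}
If (H1) fails, then $\lambda_2\le n\ve/\ve_0$ by \eqref{triv}. This completes the proof of Theorem~\ref{T1}.\qed

\section{Proofs of the results on the diffusion and the spin systems}\label{S6}

\subsection{Proof of Corollary~\ref{Cdyn}}\label{S61}

We use Wang's Harnack inequality \cite{Wa}. It states that if $\mathrm{Ric}-\Hess U\ge-K$ with $K>0$, then for all bounded $f\ge0$
\[
(P_tf(x))^2\le P_t(f^2)(y)\,\exp\Big(\frac{K\operatorname{dist}(x,y)^2}{1-e^{-2Kt}}\Big).
\]
On $S$ we have $\mathrm{Ric}\ge0$ and $\Hess U\le2a_n$, so we can take $K=2A$. Let $p_t(x,y)$ be the density of $P_t(x,\cdot)$ with respect to $\mu$. Taking $t=1$ and integrating over $y$ gives $p_2(x,x)=\|p_1(x,\cdot)\|^2\le e^{CA}$.

Let $\varphi$ be a normalized eigenfunction for $\lambda_2$. By Theorem~\ref{T1}\,(i) and the Cauchy--Schwarz inequality,
\[
\big|p_t(x,y)-1-e^{-\lambda_2t}\varphi(x)\varphi(y)\big|\le e^{CA-(t-2)/4}\qquad\text{for }t\ge2.
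\]
Put $t_0=C_0A$ with a large universal $C_0$. By \eqref{up} we have $\lambda_2t_0=O(\ve)$, and $\lambda_2\le1/4$ if $\ve_0$ is small. Since $B\le A$, we obtain
\begin{equation}\label{kernel}
p_t(x,y)=1+e^{-\lambda_2t}\big(\varphi(x)\varphi(y)+O(\ve)\big)\qquad\text{for }t\ge t_0 .
\end{equation}

Let $\psi$ be the quasimode. By Proposition~\ref{PQ}\,(iv), $\|P_{t_0}\psi-\psi\|_\infty\le t_0\|L\psi\|_\infty=O(\ve)$. Together with \eqref{kernel}, this gives $\langle\psi,\varphi\rangle\varphi=\psi+O(\ve)$ uniformly on $S$. Taking $L^2$ norms shows that $|\langle\psi,\varphi\rangle|=1+O(\ve)$. After fixing the sign of $\varphi$, we conclude that $\|\varphi-\psi\|_\infty=O(\ve)$. By Proposition~\ref{PQ}\,(ii), $\int|\psi(y)-\sgn y_1|\,d\mu=O(\ve)$. The total variation estimate now follows from \eqref{kernel}.

Let $f=\sgn x_1$. For every $s\ge0$ the function $P_sf$ is odd in $x_1$, so it vanishes on $S_0$. The strong Markov property then gives $\Pb_x(\tau>t)=|P_tf(x)|$, and the formula for the tail of $\tau$ follows. Integrating it over $t\ge t_0$ gives the formula for $\E_x\tau$, since $t_0=O(\ve)/\lambda_2$. Finally, $\sup_x\|P_t(x,\cdot)-\mu\|_{\rm TV}=(\frac12+O(\ve))e^{-\lambda_2t}$ for $t\ge t_0$, which gives the mixing time.\qed

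\subsection{Proof of Theorem~\ref{TSK}}

We need one estimate on GOE eigenvalues. It is a special case of the optimal local law of Bourgade, Mody and Pain \cite{BMP}, and we include the short proof by loop equations, which follows their method. For $T\ge1$ put
\[
Y_N(T)=\sum_{j=1}^N\frac1{iT-\chi_j^N}-N^{1/3},\qquad\sqrt{iT}=(1+i)\sqrt{T/2}.
\]

\begin{lemma}\label{loop}
There is a constant $C$ such that for every $T\ge1$
\[
\limsup_{N\to\infty}\big\|Y_N(T)+\sqrt{iT}\big\|_{L^2(\Pb)}\le C/T .
\]
\end{lemma}

\begin{proof}
Let $N$ be so large that $\eta=TN^{-2/3}\le1$. Put $z=2+i\eta$, $\rho=1/(N\eta)$ and
\[
\phi_j=\frac1{z-\nu_j},\qquad s=\frac1N\sum_j\phi_j,\qquad P=s^2-zs+1 .
\]
The eigenvalues have density proportional to $\prod_{j<k}|\nu_j-\nu_k|\,e^{-N\sum\nu_j^2/4}$. The integral of $\sum_j\partial_{\nu_j}(\phi_j\bar P\times\text{density})$ vanishes, which gives
\[
\E|P|^2=-\frac1{N^2}\,\E\Big[\bar P\sum_j\phi_j^2+\frac2N\,\overline{(2s-z)}\sum_j\phi_j\bar\phi_j^{\,2}\Big].
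\]
We have $|\phi_j|\le1/\eta$ and $\sum_j|\phi_j|^2=N|\operatorname{Im}s|/\eta$. Since $\operatorname{Im}s<0$ and $(2s-z)^2=z^2-4+4P$, we also have $4|\operatorname{Im}s|^2\le|2s-z|^2\le5(|P|+\eta)$. Hence $X=\|P\|_{L^2(\Pb)}$ satisfies
\[
X^2\le C\rho X(X+\eta)^{1/2}+C\rho^2(X+\eta).
\]
As $\rho\le\eta^{1/2}$, it follows that $X\le C\rho\eta^{1/2}=CN^{-2/3}T^{-1/2}$.

Now let $\tilde Y=\frac12N^{1/3}(2s-z)=Y_N(T)-\frac i2TN^{-1/3}$. Then
\[
\tilde Y^2-iT=N^{2/3}P-\tfrac14T^2N^{-2/3}.
\]
Since $\operatorname{Im}\tilde Y<0$, we have $|\tilde Y-\sqrt{iT}|\ge\sqrt{T/2}$. Therefore $|\tilde Y+\sqrt{iT}|\le\sqrt{2/T}\,|\tilde Y^2-iT|$, and the lemma follows.
\end{proof}

{\it 1) The parameters of the model.} We have $a_j=\frac\beta2N^{1/3}(\chi_1^N-\chi_j^N)$, and $m=1$ almost surely when $\beta>0$. Lemma~\ref{loop} with $T=1$ gives $\sum_j|i-\chi_j^N|^{-2}=-\operatorname{Im}Y_N(1)=O_{\Pb}(1)$.

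Let $k\in\{1,2\}$. The variable $\Theta=1+|i-\chi^N_k|/(\chi^N_k-\chi^N_{k+1})$ is tight. For $j>k$ we have $|i-\chi^N_j|\le\Theta(\chi^N_k-\chi^N_j)$, and thus
\[
\Big|\frac1{\chi_k^N-\chi_j^N}-\frac1{i-\chi_j^N}\Big|\le\frac{\Theta\,|i-\chi_k^N|}{|i-\chi_j^N|^2}.
\]
Summing over $j$, we obtain for $k=1,2$
\begin{equation}\label{sums}
\sum_{j>k}\frac1{(\chi_k^N-\chi_j^N)^2}=O_{\Pb}(1),\qquad\sum_{j>k}\frac1{\chi_k^N-\chi_j^N}=N^{1/3}+O_{\Pb}(1).
\end{equation}
In terms of our parameters, both $\beta q$ and $\beta\bar q$ equal $\beta-1+O_{\Pb}(N^{-1/3})$, and $\beta\varsigma=O_{\Pb}(N^{-1/3})$. Moreover $A=O_{\Pb}(N)$, since the norm of $M$ is tight.

\smallskip
{\it 2) Proof of (i) and (ii).} If $\beta\le1$, then $B\le a_2\max\{q,0\}=O_{\Pb}(1)$ and $a_2=O_{\Pb}(N^{1/3})$. Statement (i) follows from Theorem~\ref{T1}\,(ii) and $\trel=N/\lambda_2$.

Under the assumption of (ii), $\kappa\to\infty$ and $q/\bar q\to1$ in probability. Every subsequence has a further subsequence along which these limits hold almost surely. Theorem~\ref{T3} with $m=1$ and $a=\frac{\beta N}2(\nu_1-\nu_2)$ then gives \eqref{SK}.

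\smallskip
{\it 3) Proof of (iii).} Put
\[
W^N=\sum_{j\ge3}\log\frac{\chi_1^N-\chi_j^N}{\chi_2^N-\chi_j^N}-N^{1/3}(\chi_1^N-\chi_2^N).
\]
Then \eqref{SK} becomes
\[
\trel=\frac{\pi N^{2/3}}{2\beta(\chi_1^N-\chi_2^N)}\,e^{\frac{\beta-1}2N^{1/3}(\chi_1^N-\chi_2^N)}\,e^{-W^N/2}\,\big(1+o_{\Pb}(1)\big).
\]
So it suffices to prove that $(\chi_1^N,\chi_2^N,W^N)\Rightarrow(\chi_1,\chi_2,W)$. Define $W_T(\chi^N)$ by \eqref{WT}, with the sum over $j\le N$. Then
\begin{equation}\label{WW}
W^N-W_T(\chi^N)=(\chi_1^N-\chi_2^N)\operatorname{Re}\big(Y_N(T)+\sqrt{iT}\big).
\end{equation}

For fixed $T$ and large $|\chi_j|$, the $j$-th term of \eqref{WT} is $O(\chi_j^{-2})$, locally uniformly in $\chi_1,\chi_2$. By Lemma~\ref{loop}, for $K\ge1$,
\[
\limsup_N\E\sum_j\frac1{K^2+(\chi_j^N)^2}=\limsup_N\frac{\E|\operatorname{Im}Y_N(K)|}K\le CK^{-1/2}.
\]
By Fatou's lemma the same bound holds for the Airy$_1$ points. Thus the series \eqref{WT} converges almost surely, and its tail is small in probability uniformly for large $N$. Convergence of the top eigenvalues therefore gives $W_T(\chi^N)\Rightarrow W_T(\chi)$, jointly with $\chi_1^N,\chi_2^N$ and jointly for finitely many values of $T$.

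By Lemma~\ref{loop}, the right side of \eqref{WW} tends to zero in probability when first $N\to\infty$ and then $T\to\infty$. Applying this to two values of $T$ shows that $W_T(\chi)$ is Cauchy in probability, so the limit $W$ exists. Applying it once more gives the required joint convergence of $W^N$ to $W$.\qed

\subsection{Proof of Corollary~\ref{CBK}}

The coefficients in \eqref{L} are the numbers $\beta N\omega_k/2$. For $\ell\ge5$ the smallest positive $\omega_k$ is $\omega_*$, with multiplicity $m=2d$, and all larger ones are at least $2\omega_*$. Choosing representatives with $|k_i|\le\ell/2$, we have $\omega_k\ge16|k|^2/\ell^2$. Since $d\ge3$, dominated convergence gives
\begin{equation}\label{riem}
\frac1N\sum_{\omega_k>\omega_*}\frac1{\omega_k}\to\beta_c,\qquad\frac1N\sum_{\omega_k>\omega_*}\frac1{\omega_k-\omega_*}\to\beta_c .
\end{equation}
Hence $q,\bar q\to1-\beta_c/\beta>0$. Furthermore $A\le CN$ and
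\[
\varsigma^2\le CN^{-2}\ell^4\sum_{k\ne0}|k|^{-4}\le C\ell^{2-d}.
\]
So (H2) holds, and Theorem~\ref{T3} gives the formula. Finally, $-\log(1-\omega_*/\omega_k)$ lies between $\omega_*/\omega_k$ and $\omega_*/(\omega_k-\omega_*)$. By \eqref{riem}, $\log\trel=\frac12N\omega_*(\beta-\beta_c+o(1))$, and $\frac12N\omega_*\sim2\pi^2\ell^{d-2}$.\qed

\begin{thebibliography}{99}

\bibitem{BL} J. Baik and J. O. Lee, Fluctuations of the free energy of the spherical Sherrington--Kirkpatrick model, J. Stat. Phys. 165 (2016).

\bibitem{BPCS} D. Barbier, P. H. de Freitas Pimenta, L. F. Cugliandolo and D. A. Stariolo, Finite size effects and loss of self-averageness in the relaxational dynamics of the spherical Sherrington--Kirkpatrick model, J. Stat. Mech. (2021).

\bibitem{BDG} G. Ben Arous, A. Dembo and A. Guionnet, Aging of spherical spin glasses, Probab. Theory Related Fields 120 (2001).

\bibitem{BJ} G. Ben Arous and A. Jagannath, Spectral gap estimates in mean field spin glasses, Comm. Math. Phys. 361 (2018).

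\bibitem{BK} T. H. Berlin and M. Kac, The spherical model of a ferromagnet, Phys. Rev. 86 (1952).

\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles, Comm. Math. Phys. 390 (2022).

\bibitem{BGK} A. Bovier, V. Gayrard and M. Klein, Metastability in reversible diffusion processes II: precise asymptotics for small eigenvalues, J. Eur. Math. Soc. 7 (2005).

\bibitem{BrDG} M. Brooks and G. Di Ges\`u, Eyring--Kramers asymptotics for infinite-dimensional stochastic gradient systems, arXiv:2606.16083.

\bibitem{CD} L. F. Cugliandolo and D. S. Dean, Full dynamical solution for a spherical spin-glass model, J. Phys. A 28 (1995).

\bibitem{DG} G. Di Ges\`u, Spectral analysis of discrete metastable diffusions, arXiv preprint (2021).

\bibitem{DGLP} G. Di Ges\`u and D. Le Peutrec, Small noise spectral gap asymptotics for a large system of nonlinear diffusions, J. Spectr. Theory 7 (2017).

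\bibitem{GJ} R. Gheissari and A. Jagannath, On the spectral gap of spherical spin glass dynamics, Ann. Inst. H. Poincar\'e Probab. Statist. 55 (2019).

\bibitem{HKN} B. Helffer, M. Klein and F. Nier, Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach, Mat. Contemp. 26 (2004).

\bibitem{KLS} R. Kannan, L. Lov\'asz and M. Simonovits, Isoperimetric problems for convex bodies and a localization lemma, Discrete Comput. Geom. 13 (1995).

\bibitem{KTJ} J. M. Kosterlitz, D. J. Thouless and R. C. Jones, Spherical model of a spin-glass, Phys. Rev. Lett. 36 (1976).

\bibitem{LaS} B. Landon and P. Sosoe, Fluctuations of the overlap at low temperature in the 2-spin spherical SK model, Ann. Inst. H. Poincar\'e Probab. Statist. 58 (2022).

\bibitem{LS} L. Lov\'asz and M. Simonovits, Random walks in a convex body and an improved volume algorithm, Random Structures Algorithms 4 (1993).

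\bibitem{Mo} J. Moser, Geometry of quadrics and spectral theory, in: The Chern Symposium 1979, Springer, 1980.

\bibitem{OAI} OpenAI, A spectral gap throughout the high-temperature Sherrington--Kirkpatrick phase; Critical mixing in the Sherrington--Kirkpatrick model; A typical-start upper bound for low-temperature SK Glauber dynamics. Preprints (2026), github.com/openai/math.

\bibitem{PW} L. E. Payne and H. F. Weinberger, An optimal Poincar\'e inequality for convex domains, Arch. Rational Mech. Anal. 5 (1960).

\bibitem{RRV} J. A. Ram\'irez, B. Rider and B. Vir\'ag, Beta ensembles, stochastic Airy spectrum, and a diffusion, J. Amer. Math. Soc. 24 (2011).

\bibitem{RM} G. J. Rodgers and M. A. Moore, Distribution of barrier heights in infinite-range spin glass models, J. Phys. A 22 (1989).

\bibitem{Sel} M. Sellke, Exponentially slow mixing of the low temperature SK model, arXiv:2511.22621.

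\bibitem{Te} G. Temple, The theory of Rayleigh's principle as applied to continuous systems, Proc. Roy. Soc. London Ser. A 119 (1928).

\bibitem{Wa} F.-Y. Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, Probab. Theory Related Fields 109 (1997).

\end{thebibliography}

\end{document}
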